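# Small weight codewords of PG(2,q) and stability of k mod p multisets beyond q^{3/2}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be the $p$-ary code spanned by the lines of $\mathrm{PG}(2,q)$, $q=p^h$. For $h\ge3$ we classify the codewords of weight up to $(1-o(1))q^{5/3}$: they are combinations of few lines and Hermitian curves. This is asymptotically sharp when $q$ is a cube. For $h=2$ we find the exact threshold $p^3+1$ below which only lines occur. For $h=1$ we classify the codewords of weight up to $\frac29p^2$, and the constant $\frac29$ is sharp. The previous ranges were about $q^{3/2}$, $p^3/2$ and $5p$ respectively. The main tool is a gap theorem for the degrees of Frobenius nonclassical plane curves.

## 1. Introduction

Let $q=p^h$ with $p$ prime. We identify point sets of $\mathrm{PG}(2,q)$ with their characteristic functions, and $C$ denotes the $\mathbb F_p$-span of the lines. Put
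$$B(t)=t(q+2-t).$$
This function increases for $t\le (q+2)/2$.

### Previous results

Let $c\in C$ have weight $w$. Szőnyi and Weiner [SW] proved that, for $q>27$, $c$ is a combination of $\lceil w/(q+1)\rceil$ lines if

* $h\ge3$ and $w<B(\lfloor\sqrt q\rfloor+1)\approx q^{3/2}$, or
* $h=2$ and $w<\frac{(p-1)(p-4)(p^2+1)}{2p-1}\approx p^3/2$.

This is the dual form of their stability theorem for $k$ mod $p$ multisets. For square $q$, Hermitian curves are codewords of weight $q\sqrt q+1$ [BBW], so a classification in a longer range must include them.

For $q=p$ prime there are further codewords on three concurrent lines, found by Bagchi and by De Boeck and Vandendriessche (see [ASW]). For $p>17$, [SW] classifies the codewords of weight at most $4p-22$. It also shows that the support is covered by $\lceil w/(p+1)\rceil$ lines when $w<\sqrt{p/2}\,(p+1)$. Adriaensen, Szőnyi and Weiner [ASW] described the codewords supported on concurrent lines and extended the classification to weight $5p-36$ for $p\ge53$. To my knowledge these are the best previous results.

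### New results

**Theorem 1.** Put $T=\lfloor q^{2/3}-q^{1/3}\rfloor$ if $h\ge3$, and $T=p+1$ if $h=2$. Let $c\in C$ have weight $0<w<B(T+1)$. Then $c$ is a linear combination, with nonzero coefficients, of $a$ distinct lines and $b$ distinct Hermitian curves, where $b=0$ if $q$ is not a square. The total degree $t=a+b(\sqrt q+1)$ satisfies
$$t\le T,\qquad B(t)\le w\le t(q+1).$$
In particular, if $q=p^2$ and $w<p^3+1$, then $c$ is a combination of $\lceil w/(q+1)\rceil$ lines.

For $h\ge3$ the range is $B(T+1)=q^{5/3}-O(q^{4/3})$.

We use the following classical fact [DGM].

> **(F)** The constant functions lie in $C$. So does every form of degree $q-1$ over $\mathbb F_q$ whose values on $\mathrm{PG}(2,q)$ lie in $\mathbb F_p$.

Let $q=p$, and take $n\ge3$ lines through a point $O$. Let $\Pi$ be the product of linear forms defining the other $p+1-n$ lines through $O$. A *pencil word* on the $n$ lines is a function $\Pi U$, where $U$ is any ternary form of degree $n-2$ over $\mathbb F_p$. By (F), it is a codeword supported on these $n$ lines; compare [ASW].

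**Theorem 2.** Let $q=p$, and let $c\in C$ have weight $0<w<B(\lfloor p/3\rfloor+2)$. This range includes all weights up to $\frac29p^2$. Then the support of $c$ is covered by a set $\mathcal A$ of $t\le p/3+1$ lines with $B(t)\le w$. Moreover, $c$ is a linear combination of lines of $\mathcal A$ and of pencil words on concurrent subsets of $\mathcal A$.

A plane curve $G=0$ over $\mathbb F_q$ is *Frobenius nonclassical* if $G$ is absolutely irreducible and divides $\sum_i X_i^q\,\partial_iG$. We include lines. Write $m_G(P)$ for the multiplicity of $G$ at $P$. Theorem 1 follows from the next two results.

**Theorem 3.** Let $q$ be arbitrary and let $1\le T\le q/p+1$ be an integer. Every $c\in C$ of weight $0<w<B(T+1)$ has the form $c=\sum_j\lambda_j\,m_{G_j}$. Here $\lambda_j\in\mathbb F_p^*$, and the $G_j$ are distinct Frobenius nonclassical curves whose total degree $t$ satisfies $t\le T$ and $B(t)\le w$.

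**Theorem 4.** A Frobenius nonclassical curve, possibly singular, of degree $2\le d\le q^{2/3}-q^{1/3}$ is a Hermitian curve. In particular, there is no such curve if $q$ is not a square.

Theorem 4 extends the following result of Borges and Homma [BH, Corollary 3.2], which we use.

> **(BH)** A Frobenius nonclassical curve of degree $d>1$ has $d\ge\sqrt q+1$, with equality only if it is Hermitian.

Section 5 shows that the ranges are sharp in the senses stated in the abstract. I do not claim optimality when $h\ge4$ is not divisible by $3$. Section 6 gives the consequences for multisets and arcs.

The use of Frobenius nonclassical curves in such problems goes back to Voloch's work on Segre's envelope of an arc [V]. Proposition 2.2 is an explicit version of a known type of bound for Cayley–Bacharach sets; compare [EP]. The end of Section 3 uses Ihara's argument [I].

## 2. A curve through the support

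"Rational" means defined over $\mathbb F_q$. Let $\mathcal R_n$ be the space of forms of degree $n$ in $X=(X_0,X_1,X_2)$ over $\mathbb F_q$, and put $\rho(n)=\binom{n+2}2$. Powers of vectors are taken coordinatewise.

The entries of $W=X\times X^q$ generate the ideal of forms vanishing on $\mathrm{PG}(2,q)$ [MR]. They are coprime, so:

$$\text{a polynomial vector orthogonal to } X \text{ and } X^q \text{ is a polynomial multiple of } W. \tag{1}$$

Fix $0\ne c\in C$, with support $S$ and weight $w$. The line $L=0$ has characteristic function $1-L^{q-1}$. Hence $c=e-F$ with $e\in\mathbb F_p$ and $F\in\mathcal R_{q-1}$.

**Lemma 2.1.** A form $H\in\mathcal R_n$ vanishes on $S$ if and only if there is $A\in\mathcal R_{n-1}^3$ with
$$X\cdot A=eH,\qquad X^q\cdot A=FH. \tag{2}$$
In that case $A(P)=c(P)\nabla H(P)$ at every rational zero $P$ of $H$.

*Proof.* At rational points, (2) gives $cH=0$.

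Conversely, suppose $H$ vanishes on $S$, and write $eH=X\cdot A_0$. Then $FH-X^q\cdot A_0$ vanishes on $\mathrm{PG}(2,q)$. So it equals $V\cdot W=X^q\cdot(V\times X)$ for some $V\in\mathcal R_{n-2}^3$. Take $A=A_0+V\times X$.

Differentiating (2) gives
$$A+\sum X_i\nabla A_i=e\nabla H,\qquad \sum X_i^q\nabla A_i=F\nabla H+H\nabla F.$$
Subtracting these at a rational zero of $H$ proves the last claim. ∎

For the rest of this section, $G$ is a nonzero form of least degree $t$ vanishing on $S$, and $A$ satisfies (2) with $H=G$. Then
$$\gcd(G,A_0,A_1,A_2)=1, \tag{3}$$
where $A_0,A_1,A_2$ now denote the entries of $A$. Indeed, cancelling a common factor in (2) would give a form of smaller degree vanishing on $S$.

**Proposition 2.2.**

(a) $G$ divides every form of degree at most $q+1-t$ that vanishes on $S$.

(b) $B(t)\le w$.

(c) If $w<B(T+1)$ for an integer $T\ge0$, then $t\le T$.

(d) $G$ is a product of distinct absolutely irreducible forms $G_j$ over $\mathbb F_q$.

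*Proof.* Let $E_n$ be the space of solutions $(H,A')\in\mathcal R_n\oplus\mathcal R_{n-1}^3$ of (2). For such a pair, (1) gives
$$HA-GA'=\beta W,\qquad \beta\in\mathcal R_{n+t-q-2}.$$
If $\beta=0$, then by (3) the pair $(H,A')$ is a polynomial multiple of $(G,A)$. For $n\le q+1-t$ we must have $\beta=0$, which proves (a).

(b) Let $n$ be large. The linear map $(H,A')\mapsto\beta$ shows that
$$\dim E_n\le\rho(n-t)+\rho(n+t-q-2).$$
The map $(H,A')\mapsto H$ has rank at least $\rho(n)-w$ by Lemma 2.1, and its kernel has dimension $\rho(n-q-2)$ by (1). Therefore
$$w\ge\rho(n)+\rho(n-q-2)-\rho(n-t)-\rho(n+t-q-2)=B(t).$$

(c) A form of degree $q-1$ sums to zero over the points of any line, as one checks on binary monomials. So it is orthogonal to $c$.

Put $i=\lfloor q/2\rfloor$ and $j=q-1-i\le i$, and suppose $t>i$. After fixing vectors representing the points, $\mathcal R_i$ and $\mathcal R_j$ embed in $\mathbb F_q^S$. Their images are orthogonal under the nondegenerate bilinear form $\sum_{P\in S}c(P)f(P)g(P)$. Thus
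$$w\ge\rho(i)+\rho(j)=\lfloor (q+2)^2/4\rfloor\ge B(T+1),$$
a contradiction. So $t\le q/2$, and $B(t)\le w<B(T+1)$ gives $t\le T$.

(d) By minimality, $G$ is squarefree. Suppose an $\mathbb F_q$-irreducible factor is not absolutely irreducible. Each of its rational zeros lies on all of its conjugate components, and so is singular. Replacing this factor by one of its nonzero partial derivatives contradicts minimality. ∎

**Lemma 2.3.** Suppose $t\le q/3+1$ or $p=2$. Then on each curve $G_j=0$ we have $A=\phi_j\nabla G$ for a nonzero rational function $\phi_j$, and $G_j$ is Frobenius nonclassical.

*Proof.* Suppose $t\le q/3+1$. The entries of $A\times\nabla G$ vanish on $S$ by Lemma 2.1 and have degree $2t-2\le q+1-t$. So $G$ divides them. If $p=2$, then $A-\nabla G$ vanishes on $S$ and has degree $t-1$, so $A=\nabla G$ and the same conclusion holds.

Modulo $G_j$ we have $\nabla G\equiv (G/G_j)\nabla G_j\not\equiv0$, and $A\not\equiv0$ by (3). This gives $\phi_j\neq0$. Finally, $X^q\cdot A=FG$ implies that $G_j$ divides $X^q\cdot\nabla G_j$. ∎

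**Proof of Theorem 3.** By Proposition 2.2, $t\le T\le q/p+1$ and $B(t)\le w$. So Lemma 2.3 applies.

The values of $c$ on $S$ lie in $\mathbb F_p^*$, so the forms $A_i^{p-1}-(\partial_iG)^{p-1}$ vanish on $S$. Their degree is $(p-1)(t-1)\le q+1-t$, so $G$ divides them. Hence $\phi_j^{p-1}=1$, that is, $\phi_j=\lambda_j\in\mathbb F_p^*$.

The vector $A-\sum_j\lambda_j(G/G_j)\nabla G_j$ has degree $t-1$ and is divisible by every $G_j$, so it is zero. Put $d_j=\deg G_j$ and write $X^q\cdot\nabla G_j=U_jG_j$. Then (2) and Euler's identity give $e=\sum\lambda_jd_j$ and $F=\sum\lambda_jU_j$. Thus
$$c=\sum_j\lambda_j(d_j-U_j).$$

Let $P$ be a nonzero rational vector and $m=m_{G_j}(P)$. Substitute $X=P+Y$ in
$$(X-X^q)\cdot\nabla G_j=(d_j-U_j)G_j.$$
We have $X-X^q=Y-Y^q$. Comparing the terms of degree $m$ in $Y$, and using Euler's identity, gives $d_j-U_j(P)=m$ in $\mathbb F_q$. ∎

## 3. Frobenius nonclassical curves of small degree

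The idea is that such a curve and its dual play symmetric roles. Their multiplicities at rational points are linked by the incidence matrix of the plane. For small degree, comparing second moments forces $q$ to be a square.

### 3.1 The dual curve

Let $G$ be Frobenius nonclassical of degree $2\le d<q$. Let $\Gamma$ be its smooth model, with function field $K$ over $\mathbb F_q$, genus $g$, and $N$ rational points. Let $x\in K^3$ give the map $\Gamma\to\mathbb P^2$. A prime denotes differentiation with respect to a separating variable, and $\parallel$ denotes proportionality of nonzero vectors.

At a geometric point $\gamma$ of $\Gamma$, the order of a vector is the least order of its entries. When working at $\gamma$, we scale $x$, and the vector $y$ below, to have order $0$.

The vector $\nabla G(x)\ne0$ is orthogonal to $x$, $x'$ and $x^q$. Hence $(x\times x^q)'=x'\times x^q$ is a multiple of $x\times x^q\neq0$. So the ratios of the entries of $x\times x^q$ are $p$-th powers. They are not all constant, since $G$ is not a line. Therefore
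$$x\times x^q\parallel y^\nu,$$
where $\nu\ge p$ is a power of $p$, $y\in K^3$, and some ratio of entries of $y$ is separating.

The function $x\cdot y(\gamma)^\nu=x\cdot(y(\gamma)-y)^\nu$ vanishes to order at least $\nu$ at $\gamma$. Bézout's theorem gives
$$p\le\nu\le d<q. \tag{4}$$
Put $\mu=q/\nu\ge p$. Then
$$x\cdot y^\nu=0,\qquad y\cdot x^\mu=0. \tag{5}$$

It follows that $y\times y^q\parallel x^\mu$. So the field generated by the ratios of the entries of $y$ contains $K^\mu$. It also contains a separating element, so it equals $K$. Thus $y$ maps $\Gamma$ birationally onto a plane curve $G^*$, of degree $d^*$ say. This curve is not a line, because $y\times y^q$ defines a nonconstant map.

Subsections 3.2 and 3.3 use only (5) and the fact that $x$ and $y$ are birational onto curves other than lines. **Their conclusions therefore remain true when $(x,\nu)$ and $(y,\mu)$ are interchanged.**

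Write $m=m_G$. With sums over $\mathrm{PG}(2,q)$, put
$$M=\sum m(P),\qquad Q=\sum m(P)^2,\qquad \Delta=d(d-1)-(Q-M)-\nu d^*.$$
Define $m^*,M^*,Q^*,\Delta^*$ symmetrically.

### 3.2 An incidence identity

For rational points $P$ and $R$, write $P\sim R$ if $P\cdot R^\nu=0$, or equivalently $R\cdot P^\mu=0$. This is the incidence relation of a projective plane of order $q$.

**Lemma 3.1.** For every rational point $R$, respectively $P$,
$$\sum_{P\sim R}m(P)=d-\nu\,m^*(R),\qquad \sum_{R\sim P}m^*(R)=d^*-\mu\,m(P).$$

*Proof.* By symmetry it suffices to prove the first identity. Put $L=x\cdot R^\nu$. We have
$$d=\sum_\gamma\operatorname{ord}_\gamma L,\qquad m(P)=\sum_\gamma\operatorname{ord}_\gamma(x\times P),\qquad m^*(R)=\sum_\gamma\operatorname{ord}_\gamma(y\times R).$$
So it is enough to show, at each $\gamma$, that
$$\operatorname{ord}L=\sum_{P\sim R}\operatorname{ord}(x\times P)+\nu\operatorname{ord}(y\times R).$$
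If $L(\gamma)\ne0$, all terms are zero; for the last one use (5).

Suppose $L(\gamma)=0$. Taking orders in the identity
$$(x\times x^q)\times R^\nu=Lx^q-L^qx$$
gives
$$\operatorname{ord}(x\times x^q)+\nu\operatorname{ord}(y\times R)=\operatorname{ord}L.$$
If $x(\gamma)$ is not rational, then $\operatorname{ord}(x\times x^q)=0$, as required. Otherwise $x(\gamma)=P$ with $P\sim R$. Choose rational coordinates with $P=(0,0,1)$ and $x=(u,v,1)$. Then $x\times x^q$ and $x\times P$ both have order $\min(\operatorname{ord}u,\operatorname{ord}v)$. ∎

Sum the first identity over all $R$ incident with a fixed point, and apply the second. This gives
$$M=(q+1)d-\nu d^*,\qquad\text{and symmetrically}\qquad M^*=(q+1)d^*-\mu d. \tag{6}$$

Computing $\sum_{P\sim R}m(P)m^*(R)$ in two ways gives $dM^*-\nu Q^*=d^*M-\mu Q$. By (6), this says
$$\mu(Q-d^2)=\nu(Q^*-d^{*2}).$$
Also $Q-d^2=qd-2\nu d^*-\Delta$, and symmetrically for $Q^*$. Substituting and dividing by $q$, we obtain
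$$(\mu+2)d+\frac{\Delta^*}{\mu}=(\nu+2)d^*+\frac{\Delta}{\nu}. \tag{7}$$

Every rational point of $\Gamma$ contributes to $M$, so $N\le M$. Every $P$ with $m(P)=1$ comes from a rational point of $\Gamma$, so $N\ge\sum m(P)(2-m(P))=2M-Q$. By (6), $2M-Q=B(d)+\Delta$. Hence
$$B(d)+\Delta\le N\le(q+1)d,\qquad B(d^*)+\Delta^*\le N\le(q+1)d^*. \tag{8}$$
The lower bounds are variants of those in [HV] and [BH].

### 3.3 A genus bound

**Lemma 3.2.** We have $\Delta\ge0$ and $2g-2\le\nu d^*-2d+\Delta/\nu$.

*Proof.* At $\gamma$, differentiate with respect to a local parameter $s$. Put $\kappa_\gamma=\operatorname{ord}_\gamma(x\times x')$ and $\kappa=\sum_\gamma\kappa_\gamma\ge0$. By (5), $x\times x'\parallel y^\nu$. The entries of $x\times x'\,\mathrm ds$ are sections of a line bundle of degree $2g-2+2d$, so
$$2g-2+2d=\nu d^*+\kappa. \tag{9}$$
It suffices to prove $\nu\kappa\le\Delta$.

Blow up all rational points of $\mathbb P^2$. The strict transform $\widetilde G$ of $G$ has arithmetic genus $p_a$, where
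$$2p_a-2=d(d-3)-(Q-M).$$
We claim that the branch of $\widetilde G$ at $\gamma$ has delta invariant at least $(\nu-1)\kappa_\gamma/2$.

Choose rational coordinates with $x=(u,v,1)$ and $u,v\in\mathcal O=\overline{\mathbb F}_q[[s]]$. If $x(\gamma)$ is rational, take it to be the origin. After interchanging $u$ and $v$ if necessary, $y\parallel(\alpha,-1,\beta)$, where
$$\alpha^\nu=\frac{v-v^q}{u-u^q}\in\mathcal O,\qquad v=\alpha^\nu u+\beta^\nu.$$
Thus $\alpha,\beta\in\mathcal O$ and $\kappa_\gamma=\operatorname{ord}u'$.

Put $\mathcal O_0=\overline{\mathbb F}_q[[s^\nu]]$. Then $u,v\in\mathcal O_0[u]$. If $x(\gamma)$ is rational, then $v_1=v/u$ lies in $\mathcal O$, and $(u,v_1)$ are coordinates on the blow-up. In that case
$$v_1=v_1^qu^{q-1}+\alpha^\nu(1-u^{q-1})\in\mathcal O_0[u].$$
In both cases the complete local ring of the branch of $\widetilde G$ lies in $\mathcal O_0[u]$. Its delta invariant is therefore at least $\dim\mathcal O/\mathcal O_0[u]$.

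The $\mathcal O_0$-module $\mathcal O_0[u]$ is spanned by $1,u,\dots,u^{\nu-1}$. Let $\Theta$ be the matrix expressing these elements in the $\mathcal O_0$-basis $1,s,\dots,s^{\nu-1}$ of $\mathcal O$. Consider the $\mathcal O_0$-algebra homomorphism
$$\mathcal O\to\mathcal O[\varepsilon]/(\varepsilon^\nu),\qquad f(s)\mapsto f(s+\varepsilon).$$
In the basis $(\varepsilon^i)$, the images of $1,f,\dots,f^{\nu-1}$ have determinant $(f')^{\nu(\nu-1)/2}$. Indeed, a unitriangular change replaces them by the powers of $f(s+\varepsilon)-f(s)$, whose matrix is triangular.

Taking $f=u$ and $f=s$ gives $\det\Theta=(u')^{\nu(\nu-1)/2}$. Hence
$$\dim\mathcal O/\mathcal O_0[u]=\frac1\nu\operatorname{ord}_s\det\Theta=\frac{(\nu-1)\kappa_\gamma}2,$$
which proves the claim.

The delta invariant of a point is at least the sum of those of its branches. Therefore
$$2g-2\le d(d-3)-(Q-M)-(\nu-1)\kappa.$$
Together with (9), this is $\nu\kappa\le\Delta$. ∎

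### 3.4 Proof of Theorem 4

Put $r=q^{1/3}$ and assume $2\le d\le r^2-r$. By (4), $q$ is not prime. For $q=4,8,9,16,25,27,32$, the values of $\lfloor r^2-r\rfloor$ are $0,2,2,3,5,6,6$. Each is less than $\sqrt q+1$, so (BH) excludes these $q$. Thus $q\ge49$ and $r>3.6$.

Put $z=d^*/d$. We have $\Delta^*\ge0$ and $0\le\Delta\le d(d-1)-\nu d^*$. With (7), these give
$$z\le\frac{d-1}{\nu},\qquad \mu+2\le(\nu+1)z+\frac{d-1}\nu. \tag{10}$$
These inequalities also have symmetric counterparts.

**Step 1: $d$ and $d^*$ are close.** By (10), $q<(\nu+2)(d-1)$. Hence $\nu+2>r^2/(r-1)>r+1$, and so $z\le(d-1)/\nu<r$.

By (8), $B(d^*)\le(q+1)d$, that is, $z(q+2-zd)\le q+1$. If $z\ge1$, this implies $z(q-zd)<q$. Using $d\le r^2-r$, we get
$$(z-r)\bigl((r-1)z-r\bigr)>0.$$
Since $z<r$, it follows that $z<r/(r-1)$. This also holds trivially if $z<1$.

Again by (8), $B(d)\le(q+1)d^*$, so $z\ge1-\frac{d-1}{q+1}>1-\frac1r$. We have shown that
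$$d,\,d^*<r^2,\qquad 1-\frac1r<\frac{d^*}{d}<\Bigl(1-\frac1r\Bigr)^{-1}. \tag{11}$$
These bounds are symmetric in $G$ and $G^*$, and they are the only bounds on the degrees used from now on.

**Step 2: $\mu=\nu$.** Both are powers of $p$. If they differ, we may assume by symmetry that $\mu\ge2\nu$. Since $(d-1)/\nu<r^2/\nu=\mu/r$, (10) gives
$$(\nu+1)z>\mu\Bigl(1-\frac1r\Bigr)+2\ge2(\nu+1)\Bigl(1-\frac1r\Bigr).$$
With (11), this yields $2(1-1/r)^2<1$, which is false for $r>3.6$. Hence $q=\nu^2$ and $\nu\ge7$.

**Step 3: both degrees are at most $\nu+1$.** By symmetry, assume $d^*\le d$. Let $\omega_j,\bar\omega_j$ $(1\le j\le g)$ be the Frobenius eigenvalues of $\Gamma$. By Weil's theorem, $|\omega_j|=\nu$. Put $N_2=|\Gamma(\mathbb F_{q^2})|\ge N$. Then
$$0\le\sum_j(\omega_j+\bar\omega_j+2\nu)^2=(q^2+1-N_2)+4\nu(q+1-N)+6qg.$$
Therefore
$$(4\nu+1)N\le3\nu^2(2g-2)+(\nu+1)^4.$$

Insert $N\ge B(d)+\Delta$ from (8), and $2g-2\le(\nu-2)d+\Delta/\nu$ from Lemma 3.2. Since $(4\nu+1)\Delta\ge3\nu\Delta$, the terms in $\Delta$ may be dropped:
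$$(4\nu+1)\,d\,(\nu^2+2-d)\le3\nu^2(\nu-2)d+(\nu+1)^4.$$
This factors as
$$(d-\nu-1)\bigl((4\nu+1)d-(\nu+1)^3\bigr)\ge0.$$
For $\nu\ge7$ we have $2\nu^{2/3}\le\nu+1$. So $d<r^2=\nu^{4/3}\le(\nu+1)^2/4$, and the second factor is negative. Hence $d\le\nu+1$.

The original curve therefore has degree at most $\sqrt q+1$, and it is Hermitian by (BH). ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** In both cases $1\le T\le q/p+1$. Theorem 3 gives $c=\sum\lambda_jm_{G_j}$, with total degree $t\le T$ and $B(t)\le w$.

Each $G_j$ is a line or a Hermitian curve, by Theorem 4 if $h\ge3$ and by (BH) if $h=2$. These curves are smooth, so $m_{G_j}$ is their characteristic function. Counting their points gives $w\le t(q+1)$.

If $q=p^2$ and $w<p^3+1=B(p+1)$, then $t\le p$, so $b=0$. Moreover $B(t)=t(q+1)-t(t-1)>(t-1)(q+1)$, so $t=\lceil w/(q+1)\rceil$. ∎

**Proof of Theorem 2.** By Proposition 2.2, $t\le p/3+1$ and $B(t)\le w$. By Lemma 2.3, every $G_j$ is Frobenius nonclassical. Its degree is less than $p$, so it is a line by (4). The next lemma completes the proof. ∎

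**Lemma 4.1.** Let $q=p$. If $c\in C$ is supported on the union of a set $\mathcal A$ of lines, then $c$ is a linear combination of lines of $\mathcal A$ and of pencil words on concurrent subsets of $\mathcal A$.

*Proof.* We use induction on $|\mathcal A|$, and may assume $c\neq0$. Let $H$ be the product of linear forms defining the lines of $\mathcal A$, and take $A$ from Lemma 2.1. Let $L$ be one of these forms, scaled so that $\partial_iL=1$ for some $i$. At every rational point $P$ of the line $L$,
$$A_i(P)=c(P)\,(H/L)(P).$$
So the rational function $\phi=A_i/(H/L)$ on $L$ agrees with $c$ at the rational points lying on no other line of $\mathcal A$.

Suppose $O\in L$ lies on $n_O\ge2$ lines of $\mathcal A$. On $L$, the form $H/L$ vanishes to order $n_O-1$ at $O$, while $A_i(O)=0$. So $\phi$ has a pole of order at most $n_O-2$ at $O$. It has no poles at other points. Partial fractions over $\mathbb F_p$ give
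$$\phi=\lambda+\sum_{O:\ n_O\ge3}\phi_O,$$
where $\lambda\in\mathbb F_p$ and $\phi_O$ has no pole except one of order at most $n_O-2$ at $O$.

For a given $O$, choose coordinates with $O=(0,0,1)$ and $L=X_1$. Then $\phi_O=\sum_{j=0}^{n_O-2}a_j(X_2/X_0)^j$. Let $\Pi(X_0,X_1)$ define the lines through $O$ that are not in $\mathcal A$, scaled so that $\Pi(1,0)=1$. The pencil word
$$c_O=\Pi\sum_ja_jX_2^jX_0^{n_O-2-j}$$
agrees with $\phi_O$ at the rational points of $L\setminus\{O\}$.

Subtract from $c$ all the $c_O$ and $\lambda$ times the characteristic function of $L$. The result is supported on the remaining lines of $\mathcal A$, and induction applies. ∎

## 5. Sharpness

**Cubes.** Let $q=r^3$ with $r$ a prime power, and put $d=r^2+r+1$. The smooth curve $G=X_0^d+X_1^d+X_2^d$ is given by a sum of norms, so $G$ takes values in $\mathbb F_r$. Its characteristic function $1-G^{r-1}$ is a codeword by (F). Counting through the norm map, its weight is
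$$(r-2)d^2+3d=B(d)=(q-1)(q^{2/3}-1)<q^{5/3}.$$
By Bézout's theorem, lines and Hermitian curves covering its support have total degree at least $q+2-d>T$. So the range in Theorem 1 is asymptotically best possible for cubes.

**The case $q=p^2$.** A Hermitian curve is a codeword of weight $p^3+1$. Covering it takes at least $p^2-p+1$ lines, whereas $\lceil (p^3+1)/(q+1)\rceil=p$. So the last assertion of Theorem 1 is exactly sharp.

**Primes.** Let $p=3n+1\ge7$. By (F),
$$c=(X_0^n-X_1^n)(X_1^n-X_2^n)(X_2^n-X_0^n)$$
is a codeword. Its support has $6n$ points on the coordinate triangle. The other support points are the $2n^2$ points at which $X_0^n,X_1^n,X_2^n$ are the three distinct cube roots of unity.

These $2n^2$ points lie on the smooth curve $X_0^n+X_1^n+X_2^n=0$. Covering them therefore takes at least $2n>p/3+1$ lines. The weight of $c$ is $2n^2+6n$, while Theorem 2 applies to all weights below $B(n+2)=2n^2+5n+2$. So for $p\equiv1\pmod 3$ the bound in Theorem 2 is within $p/3$ of the best possible.

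## 6. Multisets and arcs

**Corollary 5.** Let $\mathcal M$ be a multiset in $\mathrm{PG}(2,q)$ such that exactly $\delta>0$ lines do not meet it in $k$ mod $p$ points. For $h\ge2$, let $T$ be as in Theorem 1.

1. If $h\ge3$ is odd and $\delta<B(T+1)$, then changing the multiplicities of $t\le T$ points turns $\mathcal M$ into a multiset meeting every line in $k$ mod $p$ points. Here $B(t)\le\delta\le t(q+1)$.
2. If $h=2$ and $\delta<p^3+1$, the same holds with $t=\lceil\delta/(q+1)\rceil$.
3. If $h=1$ and $\delta<B(\lfloor p/3\rfloor+2)$, then the $\delta$ lines are blocked by $t\le p/3+1$ points, where $B(t)\le\delta$.

*Proof.* The function $\ell\mapsto|\ell\cap\mathcal M|-k \bmod p$ is a codeword of weight $\delta$ in the dual plane. Apply Theorems 1 and 2. Subtracting a multiple of a dual line from this codeword amounts to changing the multiplicity of one point. ∎

For even $h$, Theorem 1 shows in the same way that Hermitian curves of the dual plane are the only further obstruction for $\delta<B(T+1)$.

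**Corollary 6.** Let $q$ be even. If $\mathrm{PG}(2,q)$ has a complete arc of size $q+2-s$ with $1\le s\le q^{2/3}-q^{1/3}$, then $q$ is a square and $\sqrt q+1$ divides $s$.

Thus, for $q$ an odd power of $2$, a complete arc other than a hyperoval has fewer than $q-q^{2/3}+q^{1/3}+2$ points. Voloch's bound [V] is $q-\sqrt{2q}+2$.

*Proof.* The hypothesis forces $h\ge3$. Dually, the arc is a set $\mathcal L$ of $q+2-s$ lines, no three concurrent. Let $c$ be their sum and $S$ its support. Each line of $\mathcal L$ contains exactly $s$ points of $S$, and $|S|=B(s)$. Since $s\le T\le q/2$, Theorem 1 applies and gives $t\le s$.

Suppose a line $L$ occurs in the resulting decomposition of $c$. The other components meet $L$ in at most $t-1$ points. So $L$ contains at least $q+2-t\ge|\mathcal L|>s$ points of $S$. Hence $L\notin\mathcal L$, and the lines of $\mathcal L$ meet $L$ in distinct points. This contradicts completeness.

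Thus $a=0$ and $t=b(\sqrt q+1)$. Bézout's theorem, applied to a line of $\mathcal L$, gives $s\le t$. Hence $s=b(\sqrt q+1)$. ∎
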